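\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{|\mathbb S^{n-1}|}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tilted mass inequalities without spin]{Tilted spacetime positive mass and Penrose inequalities without the spin assumption}
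\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the tilted spacetime positive mass theorem for asymptotically flat initial data sets with arbitrary ends and a non-compact boundary, in every dimension $n\ge3$ and without the spin assumption. This confirms a conjecture of D.~Liu. The tilt angle may vary along the boundary and may take the null values $0$ and $\pi$. We also deduce a sharp tilted Penrose inequality for capillary trapped surfaces from the recently announced spacetime Penrose inequality. Both results rest on a doubling theorem for tilted boundaries.
\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem says that a complete asymptotically flat initial data set satisfying the dominant energy condition has future causal ADM energy-momentum. It goes back to Schoen--Yau \cite{SY79,SY81} and, for spin manifolds, to Witten \cite{Wit81}. Dimensions up to seven were treated in \cite{Eic13,EHLS16}. Brendle and Wang \cite{BW26a} recently proved the Riemannian theorem in all dimensions, and spacetime versions for manifolds with one end followed in \cite{BW26b,HKLZ26,Tsa26}. For manifolds with arbitrary additional ends, see \cite{LUY21,LLU23,BW26a} in the Riemannian case and \cite{BC03,CLZ23} for spin initial data. Tsang \cite{Tsa26} has a shielding theorem for non-spin data under a sign condition on $\tr k$.

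Ends modelled on a half-space were introduced by Almaraz, Barbosa and de Lima \cite{ABdL16}. Almaraz, de Lima and Mari \cite{AdLM21} proved a spacetime positive mass theorem for such ends on spin manifolds. Chai \cite{Cha23} placed their boundary condition in a family indexed by an angle, and Liu \cite{Liu23} allowed arbitrary ends.

\begin{theorem}[\cite{Cha23,Liu23}]\label{thm:old}
Let $(M^{n\ge3},g,k)$ be a complete spin initial data set with arbitrary ends and an asymptotically flat half-space end with boundary $\Sigma$. Suppose that $\mu\ge|J|$ and that
\[
H\pm\cos\alpha\,\tr_\Sigma k\ge\sin\alpha\,|k(\eta,\cdot)^\top|\quad\text{on }\Sigma
\]
for a constant $\alpha\in[0,\frac\pi2]$. Then $E\pm\cos\alpha\,P_n\ge\sin\alpha\,|\widehat P|$.
\end{theorem}

\begin{conjecture}[\cite{Liu23}]\label{conj}
The spin assumption in Theorem \ref{thm:old} can be dropped.
\end{conjecture}

The time-symmetric problem has been studied by Li \cite{Li26} through doubling. When $k\ne0$ and $\alpha\neq\frac\pi2$, the double has a crease that runs out to infinity. In the flat model it consists of two half-planes of Minkowski space meeting at a hyperbolic angle, so it is not asymptotically flat in the usual sense.

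We overcome this difficulty under a more general boundary condition. Let the tilt be a \emph{function} $\alpha:\Sigma\to[0,\pi]$ with limit $\alpha_\infty$ in the distinguished end, and require
\begin{equation}\label{eq:bdec}
H+\cos\alpha\,\tr_\Sigma k\ \ge\ \bigl|\sin\alpha\,k(\eta,\cdot)^\top-d\alpha\bigr| .
\end{equation}
The associated energy-momentum $(E_\alpha,P_\alpha)\in\R\times\R^{n-1}$ is defined in Section \ref{sec:pre}. For constant $\alpha$ it is $(E+\cos\alpha\,P_n,\ \sin\alpha\,\widehat P)$. Our first main result is the following.

\begin{theorem}\label{thm:A}
Let $(M^{n\ge3},g,k,\alpha,\E)$ be a complete asymptotically flat initial data set with arbitrary ends and a tilted boundary $\Sigma$. If $\mu\ge|J|$ on $M$ and \eqref{eq:bdec} holds on $\Sigma$, then
\[
E_\alpha\ge|P_\alpha| .
\]
If $E_\alpha=|P_\alpha|$, then $\mu=|J|$ on $M$ and equality holds in \eqref{eq:bdec} on $\Sigma$.
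\end{theorem}

Taking the tilt to be the constant $\alpha$ or $\pi-\alpha$ gives the next statement.

\begin{corollary}\label{cor}
Conjecture \ref{conj} is true for all $n\ge3$ and all $\alpha\in[0,\frac\pi2]$. In particular, the null condition $H\pm\tr_\Sigma k\ge0$ implies $E\pm P_n\ge0$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:A} goes beyond Theorem \ref{thm:old} even for spin manifolds. The boundary may have any number of components and may run into the other ends. Variable tilt is also needed for basic examples. The boosted slice $y_0=-cy_n$, $y_n\le0$, of Schwarzschild spacetime, with $0<|c|<1$, has $H=\tr_\Sigma k=0$ and $k(\eta,\cdot)^\top\neq0$. It satisfies \eqref{eq:bdec} for no constant $\alpha\in(0,\pi)$, but it does so for the variable angle at which it meets the wall $y_n=0$.
\end{remark}

Our second main result adds a positive term in the presence of a horizon, which may meet $\Sigma$.

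\begin{theorem}[Tilted Penrose inequality]\label{thm:B}
Let $(M^{n\ge3},g,k,\alpha,\E)$ be an orientable asymptotically flat initial data set with a tilted boundary and $0<\alpha_\infty<\pi$. Let $S$ be a capillary trapped surface with exterior $M_S$ and enclosing area $\mathcal A$. If $\mu\ge|J|$ on $M_S$ and \eqref{eq:bdec} holds on $\Sigma\cap M_S$, then
\begin{equation}\label{eq:penrose}
E_\alpha\ge\sqrt{|P_\alpha|^2+\sin^2\!\alpha_\infty\,\mathfrak m^2},\qquad
\mathfrak m=\frac{n-1}{2}\,\Sph\left(\frac{2\mathcal A}{\Sph}\right)^{\frac{n-2}{n-1}} .
\end{equation}
For every $\alpha_\infty$, $P_\alpha$ and $\mathcal A>0$, equality is attained by a slice of half of a Schwarzschild spacetime.
\end{theorem}

For $n=3$ and constant $\alpha$, this reads $E+\cos\alpha\,P_3\ge\sin\alpha\,(|\widehat P|^2+8\pi\mathcal A)^{1/2}$. The case $k=0$, $\alpha=\frac\pi2$ corresponds to the half-space Penrose inequality of Koerber \cite{Koe23} and Eichmair--Koerber \cite{EK23}.

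\begin{remark}
Two inputs come from recent preprints. Theorem \ref{thm:A} uses the one-ended positive energy theorem with trapped boundary \cite{Tsa26}. Theorem \ref{thm:B} uses the spacetime Penrose inequality announced in \cite{OAI26a}. They are stated as Theorems \ref{thm:pet} and \ref{thm:spi} and are not reproved here. We do not classify the equality cases.
\end{remark}

The key step is Theorem \ref{thm:double}, which depends on neither input. It produces smooth asymptotically flat data on the double of $M$, satisfying the dominant energy condition and having controlled energy. We replace the end by a slice of an explicit reflection-symmetric spacetime, bend this slice until it meets the mirror orthogonally, and remove the remaining tilt in a thin boundary layer.

Several ideas are borrowed. For $0<\alpha<\pi$, condition \eqref{eq:bdec} is the crease condition of Kazaras--Khuri--Lin \cite{KKL25} for two copies of $M$; see \cite{JW26,EKM26} for related work on compact corners and creases. The boundary layer is in the spirit of \cite{Mia02,BH23}. The end replacement is modelled on the density theorem and boost argument of \cite{EHLS16}, and bending an end inside Schwarzschild spacetime appears in \cite{OAI26b}. To handle arbitrary ends we combine the regularized Jang equation, used as in \cite{BW26b}, with the shielding method of \cite{LUY21,LLU23,Tsa26}.

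Section \ref{sec:pre} contains the definitions and the doubling theorem. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proofs}. Two boundary value problems are solved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Asymptotically flat initial data sets with a tilted boundary}

All data are smooth, $M$ is connected, and completeness is that of metric spaces. For an initial data set $(M,g,k)$ put
\[
\mu=\tfrac12\bigl(\scal_g+(\tr k)^2-|k|^2\bigr),\qquad J=\dv k-d\tr k,\qquad D=\mu-|J| .
\]
On $\Sigma=\partial M$ let $\eta$ be the outward unit normal, $A=\nabla\eta$ the second fundamental form, $H=\tr A$, $K=\tr_\Sigma k$ and $\omega=k(\eta,\cdot)^\top$. Given $\alpha:\Sigma\to[0,\pi]$, put
\[
\mu_\Sigma=H+\cos\alpha\,K,\qquad J_\Sigma=\sin\alpha\,\omega-d\alpha,\qquad D_\Sigma=\mu_\Sigma-|J_\Sigma| .
\]
The \emph{energy conditions} are $D\ge0$ and $D_\Sigma\ge0$. Where $0<\alpha<\pi$, define $\rho$ by $\tanh\rho=\cos\alpha$. Then
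\begin{equation}\label{eq:rho}
\frac{\mu_\Sigma}{\sin\alpha}=\cosh\rho\,H+\sinh\rho\,K,\qquad \frac{J_\Sigma}{\sin\alpha}=\omega+d\rho .
\end{equation}

Suppose that $M$ lies in a spacetime $(\mathbf M,\mathbf g)$, with future unit normal $e_0$ and $k=\nabla e_0$. Then $(\mu,J)=\mathbf G(e_0,\cdot)$, where $\mathbf G$ is the Einstein tensor. If $\Sigma$ lies in a timelike hypersurface $\Pi$ with unit normal $\mathbf n=\cosh\rho\,\eta+\sinh\rho\,e_0$, we call the corresponding $\alpha$ the \emph{induced tilt}. The two quantities in \eqref{eq:rho} are then $\tr_\Sigma\mathrm{II}$ and $-\mathrm{II}(\cdot,\cosh\rho\,e_0+\sinh\rho\,\eta)$, where $\mathrm{II}=\nabla\mathbf n$. In particular,
\begin{equation}\label{eq:umb}
\mathrm{II}=\lambda\,\mathbf g|_\Pi\quad\Longrightarrow\quad \mu_\Sigma=(n-1)\lambda\sin\alpha,\quad J_\Sigma=0 .
\end{equation}

Let $\HH=\{x\in\R^n:x_n\le0\}$, so that $\partial_n$ points outward, and let $r=|x|$. The index $a$ runs from $1$ to $n-1$. The notation $O_j(r^{-t})$ includes the bounds $O(r^{-t-i})$ for derivatives of order $i\le j$.

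\begin{definition}\label{def:af}
We call $(M,g,k,\alpha,\E)$ an \emph{asymptotically flat initial data set with arbitrary ends and a tilted boundary} if $\E\cong\HH\cap\{r\ge r_0\}$ is an end of $M$, with $\Sigma\cap\E=\{x_n=0\}$, on which $\mu,J,\mu_\Sigma,J_\Sigma$ are integrable and
\[
g-\delta=O_2(r^{-\tau}),\qquad k=O_1(r^{-\tau-1}),\qquad \alpha-\alpha_\infty=O_2(r^{-\tau})
\]
for some constants $\tau>\frac{n-2}2$ and $\alpha_\infty$. If $\alpha_\infty\in\{0,\pi\}$, we require $\alpha\equiv\alpha_\infty$ on $\Sigma\cap\E$.
\end{definition}

Write $c=\cos\alpha_\infty$ and $s=\sin\alpha_\infty$. After decreasing $\tau$, fix
\[
\tfrac{n-2}2<\tau'<\tau<n-2,\qquad 0<\sigma<\min\{\tfrac12,\,2\tau'-n+2\}.
\]
The data are \emph{strict} if $D>0$ and $D_\Sigma>0$ everywhere, and if on $\E$
\begin{equation}\label{eq:margin}
D\ge c_0r^{-n-\sigma},\qquad D_\Sigma\ge c_0r^{1-n-\sigma}\qquad\text{for some }c_0>0.
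\end{equation}

On $\E$, a triple $\gamma=(h,k,\beta)$ stands for the data $(\delta+h,k,\alpha_\infty+\beta)$. Let $\|\gamma\|_t$ be the best constant in the bounds $h,\beta=O_2(r^{-t})$, $k=O_1(r^{-t-1})$. With $\pi=k-(\tr_\delta k)\delta$, the linearized constraints $L\gamma=(\mu',J',\mu'_\Sigma,J'_\Sigma)$ are
\[
2\mu'=h_{ij,ij}-h_{jj,ii},\quad J'_i=\pi_{ij,j},\quad
\mu'_\Sigma=\tfrac12h_{aa,n}-h_{an,a}-c\,\pi_{nn},\quad (J'_\Sigma)_a=s\,\pi_{an}-\beta_{,a}.
\]
Put $D'=\mu'-|J'|_\delta$ and $D'_\Sigma=\mu'_\Sigma-|J'_\Sigma|_\delta$. Both are concave in $L\gamma$. The nonlinear terms are quadratic, so uniformly for bounded $\|\gamma\|_{\tau'}$,
\begin{equation}\label{eq:quad}
D-D'=O(r^{-2\tau'-2})=o(r^{-n-\sigma}),\qquad D_\Sigma-D'_\Sigma=O(r^{-2\tau'-1})=o(r^{1-n-\sigma}).
\end{equation}
The same bounds hold for $(\mu,J)-(\mu',J')$ and $(\mu_\Sigma,J_\Sigma)-(\mu'_\Sigma,J'_\Sigma)$ respectively.

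Let $S^{n-1}_{r,+}\subset\HH$ be the coordinate hemisphere with outward normal $\nu$, and let $S^{n-2}_r$ be its boundary. Define $\F_r(\gamma)\in\R\times\R^{n-1}$ by the Euclidean integrals
\begin{align*}
\F^0_r&=\int_{S^{n-1}_{r,+}}(h_{ij,j}-h_{jj,i}+2c\,\pi_{ni})\nu^i-\int_{S^{n-2}_r}h_{an}\nu^a,\\
\F^a_r&=2s\int_{S^{n-1}_{r,+}}\pi_{ai}\nu^i+2\int_{S^{n-2}_r}\beta\,\nu^a .
\end{align*}
For sources $(f,j)$ on a region of $\HH$ and $(f_\Sigma,j_\Sigma)$ on its part of $\partial\HH$, put
\[
\mathcal T(f,j,f_\Sigma,j_\Sigma)=2\Bigl(\int(f+cj_n)+\int_{\partial\HH}f_\Sigma,\ \ s\int j_a-\int_{\partial\HH}(j_\Sigma)_a\Bigr).
\]
The divergence theorem gives
\begin{equation}\label{eq:flux}
\F_{r_2}(\gamma)-\F_{r_1}(\gamma)=\mathcal T\bigl(L\gamma|_{\{r_1\le r\le r_2\}}\bigr).
\end{equation}
Hence the following limit exists.

\begin{definition}
The \emph{tilted energy-momentum} of $\E$ is $(E_\alpha,P_\alpha)=\lim_{r\to\infty}\F_r(\gamma)$.
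\end{definition}

For constant $\alpha$ this is $(E+cP_n,s\widehat P)$ in the normalization of \cite{Cha23,Liu23}. The data of Theorem \ref{thm:old} satisfy Definition \ref{def:af}. Indeed, $\omega$ is assumed integrable there, and $\mu_\Sigma\ge0$ is integrable by \eqref{eq:flux} because $E$ and $P$ are finite.

\begin{definition}
Let $S\subset M\setminus\E$ be a nonempty compact hypersurface, transverse to $\Sigma$, with $\partial S=S\cap\Sigma$ (possibly empty). Suppose that $S$ is the frontier of a closed connected region $M_S\supset\E$ such that $M_S\setminus\E$ is relatively compact. Let $\nu$ be the unit normal pointing into $M_S$. We call $S$ \emph{capillary trapped} if
\[
\theta^+:=\dv_S\nu+\tr_Sk\le0\ \text{ on }S,\qquad \langle\nu,\eta\rangle\ge\cos\alpha\ \text{ on }\partial S .
\]
Its \emph{enclosing area} $\mathcal A$ is the infimum of the perimeters, in $M\setminus\Sigma$, of the sets $\Omega\subset M_S$ with $M_S\setminus\Omega$ bounded.
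\end{definition}

This includes marginally trapped surfaces with contact angle $\alpha$. We have $\mathcal A>0$, since every competitor cuts a fixed tube joining $S$ to infinity.

Finally, an end $\{r\ge r_0\}\subset\R^n$ without boundary is \emph{tame} if
\[
g-\delta=O_\infty(r^{2-n}),\qquad k=O_\infty(r^{1-n}),\qquad (\mu,J)=O_\infty(r^{-n-\sigma}).
\]
Its ADM energy-momentum is normalized as $E=\lim\int(g_{ij,j}-g_{jj,i})\nu^i$ and $P_i=2\lim\int\pi_{ij}\nu^j$.

\subsection{Conformal deformations}

For $(\tilde g,\tilde k)=(e^{2\varphi}g,e^\varphi k)$ one has
\begin{equation}\label{eq:conf0}
e^{2\varphi}\tilde\mu=\mu-(n-1)\Delta\varphi-\tfrac{(n-1)(n-2)}2|d\varphi|^2,\qquad e^\varphi\tilde J=J+(n-1)k(\nabla\varphi,\cdot).
\end{equation}
Keep $\alpha$ fixed, take $e^{(n-2)\varphi/2}=1+\eps u$, and put $\LL u=-\Delta u-|k||du|$ and $\eps'=\frac{2(n-1)}{n-2}\frac{\eps}{1+\eps u}$. Then
\begin{equation}\label{eq:conf}
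e^{2\varphi}\tilde D\ge D+\eps'\LL u,\qquad e^\varphi\tilde D_\Sigma=D_\Sigma+\eps'\partial_\eta u,\qquad e^\varphi\tilde\theta^+=\theta^++\eps'\partial_\nu u .
\end{equation}
Note that $\LL(u_1+u_2)\ge\LL u_1+\LL u_2$.

\begin{lemma}\label{lem:strict}
Suppose that the energy conditions hold on $M$, or on $M_S$ for a capillary trapped surface $S$. There is a bounded function $u$ such that, for small $\eps>0$, the deformed data are strict on that set, have $\theta^+<0$ on $S$, and have energy-momentum $(E_\alpha+O(\eps),P_\alpha)$.
\end{lemma}

\begin{proof}
\emph{The end.} Put $\hat r=r-x_nr^{-\sigma}$. Then
\[
|d\hat r|^2=1+O(r^{-\sigma}),\qquad \Delta\hat r=\tfrac{n-1}{\hat r}+O(r^{-1-\sigma}),\qquad \partial_\eta\hat r=-(1+o(1))r^{-\sigma}.
\]
Fix a large $r_1$. Let $\psi(t)=t^{1-n}\exp(-\Lambda(t-r_1)^{-\sigma})$ for $t>r_1$ and $\psi(t)=0$ otherwise. Let $u_\infty=\int_{\hat r}^\infty\psi$, extended to $M$ by a constant. For large $\Lambda$ we have, on $\{\hat r>r_1\}$,
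\[
\LL u_\infty\ge\psi\bigl(\tfrac12\Lambda\sigma(\hat r-r_1)^{-1-\sigma}-C\hat r^{-1-\sigma}\bigr)\ge\psi\,\hat r^{-1-\sigma},\qquad \partial_\eta u_\infty\ge\tfrac12\psi\,r^{-\sigma}.
\]

\emph{Tubes.} Let $U$ be a small interior ball and let $p\notin U$. Denote by $\eta_j$ the outward normals of the boundary faces, that is, $\eta$ on $\Sigma$ and $-\nu$ on $S$. We construct a compactly supported $u_p$ with $\LL u_p\ge0$ off $U$ and $\partial_{\eta_j}u_p\ge0$, both inequalities being strict near $p$.

Choose coordinates $(z,y)\in\R\times\R^{n-1}$ centred at $p$ such that $g(p)=\delta$ and the manifold is a convex cone with at most two faces. If there are faces, let $\partial_z$ point along $\sum\eta_j(p)$. Then $z\le0$ on the cone and $\langle\partial_z,\eta_j\rangle>0$. Extend the coordinates along an embedded arc $\{y=0,\,-1\le z\le0\}$ which starts at the centre of $U$ and is interior except possibly at $p$.

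For small $\epsilon$ let $\phi=\epsilon-z-|y|^2/\epsilon$, which has no critical points. The set $\{\phi\ge0,\,z\ge-1-\epsilon\}$ is a thin neighbourhood of the arc, and it meets the faces only where $|(z,y)|=O(\epsilon)$. On the $j$-th face, $\langle y,\eta_j(p)\rangle=-z\langle\partial_z,\eta_j(p)\rangle\ge0$. Hence $\partial_{\eta_j}\phi<0$ there.

Put $u_p=-\chi(z)e^{-\Lambda/\phi}$ on $\{\phi>0\}$ and $u_p=0$ elsewhere, where $\chi$ rises from $0$ to $1$ on $[-1-\epsilon,-1]$. This transition takes place in $U$. Where $\chi=1$ and $\phi>0$,
\[
\LL u_p=\Lambda\phi^{-4}e^{-\Lambda/\phi}\bigl((\Lambda-2\phi)|d\phi|^2+\phi^2\Delta\phi-\phi^2|k||d\phi|\bigr),
\]
which is positive for large $\Lambda$. So $u_p$ has the required properties.

\emph{Summation.} Take $\overline U\subset\{r_1<\hat r<r_1+1\}$. Cover the complement of $\{\hat r>r_1\}$ by the neighbourhoods of strictness of countably many $u_{p_i}$, whose tubes avoid $\{\hat r\ge r_1+1\}$. Put $u=u_\infty+\sum\epsilon_iu_{p_i}$. If the $\epsilon_i>0$ decrease fast enough, then $u$ is smooth and bounded, and $\LL u>0$, $\partial_{\eta_j}u>0$ everywhere. Near infinity,
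\[
u=\tfrac1{n-2}r^{2-n}+O_2(r^{2-n-\sigma}),\qquad \Delta u=O(r^{-n-\sigma}),\qquad \partial_\eta u=O(r^{1-n-\sigma}).
\]
The claims now follow from \eqref{eq:conf} and the definition of $\F_r$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that the energy conditions hold on $M$, and that $D$ or $D_\Sigma$ is positive somewhere. Then a bounded conformal deformation preserves the energy conditions and $P_\alpha$, and strictly decreases $E_\alpha$.
\end{lemma}

\begin{proof}
Suppose first that $D_\Sigma(p)>0$. In a chart at $p$ with $M=\{z\le0\}$, take $u=-e^{-\Lambda/\phi}$ on $\{\phi>0\}$, where $\phi=\epsilon+z-|y|^2$, and $u=0$ elsewhere. As above, $\LL u\ge0$, strictly near $p$. A small multiple of $u$ preserves $D_\Sigma\ge0$. So we may assume that $D>0$ on the closure of an interior ball $U$.

Put $\check r=r+x_nr^{-\sigma}$. Let $u_-=-\int_{\check r}^\infty t^{1-n}e^{\Lambda t^{-\sigma}}dt$ for large $r$, cut off to zero further in. The computation made for $u_\infty$ shows that, for large $\Lambda$, we have $\LL u_-\ge0$ and $\partial_\eta u_-\ge0$ outside a compact set. Adding finitely many large multiples of functions $u_p$ gives $u$ with $\LL u\ge0$ off $U$ and $\partial_\eta u\ge0$. For small $\eps$, \eqref{eq:conf} preserves the energy conditions. Since $u\sim-\frac1{n-2}r^{2-n}$, the energy $E_\alpha$ decreases and $P_\alpha$ is unchanged.
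\end{proof}

\subsection{Model ends}\label{sub:model}

Suppose first that $s>0$. In Minkowski space $(\R^{1,n},\mathbf m=\langle\cdot,\cdot\rangle)$ with coordinates $(t,x)$, introduce the boosted coordinates
\[
y_0=(t-cx_n)/s,\qquad y_a=x_a,\qquad y_n=(x_n-ct)/s,
\]
and write $y=(y_1,\dots,y_n)$. Let $\Pi=\{y_n=0\}$ and $T=\partial_{y_0}=(\partial_t+c\partial_n)/s$. The slice $\{t=0\}$ is the graph $y_0=-cy_n$, and the tilt induced by $\Pi$ on its half $\HH$ is $\alpha_\infty$.

Let $U$ be a future unit timelike vector tangent to $\Pi$, and let $r_U$ be the length of the projection to $U^\perp$. For a radial function $\phi$ on $\R^n$ put
\[
\mathbf h[U,\phi]=\phi(r_U)\bigl(\mathbf m+(n-1)U^\flat\otimes U^\flat\bigr).
\]
Its trace reversal $(n-1)\phi\,U^\flat\otimes U^\flat$ is divergence free. Hence its linearized Einstein tensor is
\begin{equation}\label{eq:linG}
\mathbf G'=\varrho(r_U)\,U^\flat\otimes U^\flat,\qquad \varrho=-\tfrac{n-1}2\Delta\phi .
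\end{equation}
The tensor $\mathbf h[U,\phi]$ is invariant under the reflection in $\Pi$. So $\Pi$ stays totally geodesic, and by \eqref{eq:umb} the linearized data induced on $\HH$, with the induced tilt, have $\mu'_\Sigma=J'_\Sigma=0$.

We compute the fluxes for $\phi=r^{2-n}$. Smooth $\phi$ near the origin, so that $2\int_{\R^n}\varrho=\mathsf c_n:=(n-1)(n-2)\Sph$. Projection along $U$ maps $\HH$ onto a half-space of $U^\perp$ with Jacobian $-\langle U,\partial_t\rangle$. So \eqref{eq:flux} and \eqref{eq:linG} give, for every $w\in\R^{n-1}$,
\begin{equation}\label{eq:modelflux}
\F_r^0+w_a\F_r^a=2s\int_\HH\mathbf G'(\partial_t,T+w)=-\tfrac s2\,\mathsf c_n\langle U,T+w\rangle .
\end{equation}
In the same way, the ADM energy of a whole hyperplane with future unit normal $N$ is $-\mathsf c_n\langle U,N\rangle$.

Fix a basis $U_1,\dots,U_n$ of $T\Pi$ consisting of such vectors. By \eqref{eq:modelflux}, each $q=(q^0,\hat q)\in\R\times\R^{n-1}$ is the flux of a unique combination $\mathbf h_q=\sum m_j\mathbf h[U_j,r^{2-n}]$ with real $m_j$. For $|w|<1$, the hyperplane $y_0=w_ay_a$ has unit normal $(T+w)/\sqrt{1-|w|^2}$. Its energy in $\mathbf m+\mathbf h_q$ is therefore
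\begin{equation}\label{eq:boostE}
\frac2s\,\frac{q^0+w\cdot\hat q}{\sqrt{1-|w|^2}} .
\end{equation}

Fix $\theta\in(|c|,1)$. Let $\chi:[0,\infty)\to[0,1]$ be a smooth function which equals $1$ on $[0,1]$ and vanishes exactly on $[2,\infty)$. For $|y_0|\le\theta|y|$ and $|y|$ large, define
\[
\mathbf g_q=e^{2\psi}\bigl(\mathbf m+\mathbf h_q-\mathbf h[T,r^{2-n-\sigma}]\bigr),\qquad \psi=\eps_0\,\zeta\,y_n|y|^{1-n-\sigma},
\]
where $\zeta=\chi(|y|/R_*)$ and $R_*\in(0,\infty]$. By \eqref{eq:linG}, uniformly in $R_*$ and for bounded $q$,
\[
\mathbf G=\tfrac{n-1}2\sigma(n-2+\sigma)\,|y|^{-n-\sigma}\bigl(T^\flat\otimes T^\flat+O(\eps_0)+o(1)\bigr).
\]
Fix $\eps_0=\eps_0(\theta)>0$ small. Then the following hold for large $|y|$.
\begin{itemize}
\item[(M1)] Every graph $y_0=f(y)$ with $|f|\le\theta|y|$ and $|df|\le\theta$ has $D\ge c_0|y|^{-n-\sigma}$. Indeed, its unit normals lie in a fixed compact set of timelike vectors.
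\item[(M2)] $\Pi$ is umbilic with $\lambda=(1+o(1))\eps_0\zeta|y|^{1-n-\sigma}$, because it is totally geodesic for $e^{-2\psi}\mathbf g_q$.
\end{itemize}
Let $\gamma_q$ be the data induced on $\HH$ when $R_*=\infty$. Expanding to first order and using (M1), (M2), \eqref{eq:umb} and \eqref{eq:quad}, we obtain:
\begin{itemize}
\item[(M3)] $\|\gamma_q-\gamma_q^0-\gamma^1\|_{n-1}<\infty$. Here $\gamma^0_q$ is linear in $q$, has $\|\gamma_q^0\|_{n-2}<\infty$, and satisfies $L\gamma_q^0=0$ and $\F_r(\gamma^0_q)=q$. The term $\gamma^1$ is independent of $q$, has $\|\gamma^1\|_{n-2+\sigma}<\infty$, and satisfies \eqref{eq:margin} with $D',D'_\Sigma$ in place of $D,D_\Sigma$.
\end{itemize}

If $s=0$, then $\F_r^a=0$ and we only need $q=(q^0,0)$. In this case (M3) holds, for small $\eps_0$, with
\[
\gamma_q=\Bigl(\bigl(\tfrac{2q^0}{\mathsf c_n}r^{2-n}-r^{2-n-\sigma}+\eps_0x_nr^{1-n-\sigma}\bigr)\delta,\ 0,\ 0\Bigr).
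\]

\begin{proposition}\label{prop:end}
Given strict data and $\eps>0$, there are strict data which agree with them off $\E$, are $\eps$-close to them in $\|\cdot\|_{\tau'}$, and equal $\gamma_q$ for large $r$, where $|q-(E_\alpha,P_\alpha)|<\eps$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the given end and put $\chi_R=\chi(r/R)$. Set
\[
\Gamma=\gamma-\gamma_q^0-\gamma^1,\qquad \mathcal S=L(\chi_R\Gamma)-\chi_RL\Gamma .
\]
The source $\mathcal S$ is supported in $\{R\le r\le2R\}$. By \eqref{eq:flux} and integration by parts, $\mathcal T(\mathcal S)=\int\chi_R'\,\F_r(\Gamma)\,dr$. This vanishes for the choice
\[
q=-\int\chi'_R\,\F_r(\gamma-\gamma^1)\,dr,
\]
and this $q$ tends to $(E_\alpha,P_\alpha)$ as $R\to\infty$. If $s=0$, the $j_\Sigma$ component of $\mathcal S$ is zero.

The commutator $\mathcal S$ contains one derivative of $\Gamma$ fewer than $L\Gamma$. So, after rescaling by $R$, its interior part is $O(R^{-\tau})$ in $C^1$ and its boundary part is $O(R^{-\tau})$ in $C^2$. Lemma \ref{lem:linear} then gives $\xi$ on $\HH$ with
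\[
L\xi=-\mathcal S,\qquad \|\xi\|_{\tau'}\le CR^{\tau'-\tau},\qquad \|\xi\|_{n-3/2}<\infty .
\]

Choose $c_0$ so that \eqref{eq:margin} holds for $\gamma$ and its linearized version holds for $\gamma^1$. Choose $R_0$ so large that, for $r\ge R_0$ and all triples of norm at most $\|\gamma\|_{\tau'}+1$, the errors in \eqref{eq:quad} are below a quarter of these margins. For $R\gg R_0$ put
\[
\tilde\gamma=\chi_R\gamma+(1-\chi_R)(\gamma_q^0+\gamma^1)+(1-\chi_{R_0})\xi .
\]
Then $\|\tilde\gamma-\gamma\|_{\tau'}\to0$ as $R\to\infty$. So strictness persists on $\{r\le2R_0\}$ for large $R$. For $r\ge2R_0$ we have $L\tilde\gamma=\chi_RL\gamma+(1-\chi_R)L\gamma^1$. By concavity and \eqref{eq:quad}, $\tilde\gamma$ satisfies \eqref{eq:margin} there with constant $c_0/2$.

Finally, $\|\tilde\gamma-\gamma_q\|_{n-3/2}<\infty$. Replace $\tilde\gamma$ by $\chi_{R'}\tilde\gamma+(1-\chi_{R'})\gamma_q$. This changes $(D',D'_\Sigma)$ by $(O(r^{-n-1/2}),O(r^{1/2-n}))$ on $\{r\ge R'\}$. Since $\sigma<\frac12$, the margins absorb the change when $R'$ is large.
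\end{proof}

\subsection{Doubling along a tilted boundary}

Suppose that $0<\alpha<\pi$. We call a point of $\Sigma$ \emph{neutral} if $A$, $\omega$ and $\rho$ vanish there to infinite order along $\Sigma$.

\begin{lemma}\label{lem:layer}
Suppose that $D>0$ on $M$ and that every point of $\Sigma$ is neutral or has $D_\Sigma>0$. Let $\chi\in C_c^\infty(\Sigma,[0,1])$ have all derivatives zero on $\{\chi=0\}\cup\{\chi=1\}$. Then $(g,k,\alpha)$ can be changed in an arbitrarily small neighbourhood of $\operatorname{supp}\chi$, with $g$ changing arbitrarily little in $C^0$, so that the hypotheses persist, neutral points stay neutral, and all points of $\{\chi=1\}$ become neutral.

Suppose moreover that $S$ has $\theta^+<0$ and $\langle\nu,\eta\rangle>\cos\alpha$, and that $\chi=1$ near $\partial S$. Then there is a hypersurface $\tilde S$, arbitrarily $C^0$-close to $S$, which is orthogonal to $\Sigma$ and has $\theta^+<0$ in the new data.
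\end{lemma}

\begin{proof}
Use normal coordinates $(t,x)$, with $t\le0$ and $\partial_t=\eta$. Write
\[
g=dt^2+g_t,\qquad k=\ell\,dt^2+dt\otimes\omega+\omega\otimes dt+\kappa .
\]
Let $A=\frac12\partial_tg_t$, $H=\tr A$ and $K=\tr\kappa$. With all operations taken on the level sets of $t$,
\begin{equation}\label{eq:gauss}
\begin{aligned}
\mu&=-\partial_tH+\ell K+\tfrac12\bigl(\scal_{g_t}-H^2-|A|^2+K^2-|\kappa|^2\bigr)-|\omega|^2,\\
J(\partial_t)&=-\partial_tK+\ell H+\dv\omega-\langle A,\kappa\rangle,\\
J^\top&=\partial_t\omega-d_x\ell+H\omega+\dv\kappa-d_xK .
\end{aligned}
\end{equation}
A subscript $0$ denotes values on $\Sigma$. Put
\[
b=\cosh\rho\,H_0+\sinh\rho\,K_0,\qquad b^*=\sinh\rho\,H_0+\cosh\rho\,K_0,\qquad \varpi=\omega_0+d\rho .
\]
By \eqref{eq:rho}, $b\ge|\varpi|$, with strict inequality at non-neutral points.

\emph{The deformation.} For $z\in[0,1]$ let $\psi=(z-1)\rho$ and
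\[
\mathsf H(z)=(1-z)b\cosh\psi+b^*\sinh\psi,\qquad \mathsf K(z)=(1-z)b\sinh\psi+b^*\cosh\psi .
\]
Then $\mathsf H(0)=H_0$, $\mathsf K(0)=K_0$, $\mathsf H(1)=0$, and
\begin{equation}\label{eq:ode}
\rho\mathsf K-\partial_z\mathsf H=b\cosh\psi,\qquad \rho\mathsf H-\partial_z\mathsf K=b\sinh\psi .
\end{equation}
Let $\mathsf A(z)=-z\mathring A_0+\frac{\mathsf H(z)-H_0}{n-1}g_0$, where $\mathring A_0$ is the trace-free part of $A_0$.

Let $\Phi(v)=e^{1-1/v}$ for $v>0$ and $\Phi(v)=0$ otherwise. Put $\phi(t)=\Phi(1+t/\epsilon)$. Then $\phi(0)=1$ and $0\le\phi\le\epsilon\phi'\le C$ for $t\le0$. Let $z=\chi(x)\phi(t)$, and let $\chi_1(t)$ be a cutoff, independent of $\epsilon$, equal to $1$ near $t=0$. Define
\begin{gather*}
\tilde g_t=g_t+2\int_{-\infty}^t\mathsf A(z)\,dt-2\chi_1(t)\int_{-\infty}^0\mathsf A(z)\,dt,\qquad
\tilde\kappa=\kappa+\frac{\mathsf K(z)-K_0}{n-1}\,g_0,\\
\tilde\ell=\ell+\rho\,\partial_tz,\qquad \tilde\omega=\omega+\rho\,d_xz-z\omega_0,\qquad \tilde\rho=(1-\chi)\rho .
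\end{gather*}

On $\Sigma$ we have $\tilde g_0=g_0$, $\tilde A_0=A_0+\mathsf A(\chi)$, $\tilde H_0=\mathsf H(\chi)$, $\tilde K_0=\mathsf K(\chi)$ and $\tilde\omega_0=(1-\chi)\omega_0+\rho\,d\chi$. It follows that $\tilde b=(1-\chi)b$ and $\tilde\varpi=(1-\chi)\varpi$. Moreover, $\tilde A_0,\tilde\omega_0,\tilde\rho$ vanish to infinite order on $\{\chi=1\}$ and at the old neutral points. This proves the assertions on $\Sigma$.

\emph{The interior inequality.} The difference $\tilde g_t-g_t$ is $O(\epsilon)$ together with its tangential derivatives, and the $\chi_1$ term is $O(\epsilon)$ in $C^2$. Put
\[
\mathcal N=(\chi+|d\chi|+|\nabla^2\chi|)\,(|A_0|+|\omega_0|+|\nabla\omega_0|+|\rho|+|d\rho|).
\]
The quantities $\mathsf A(z)$, $\mathsf K(z)-K_0$, $\tilde\omega-\omega$, and the tangential gradients of the last two, are $O(\phi\mathcal N)$. Also $\chi(|\partial_z\mathsf A|+|\partial_z\mathsf K|+|\rho|+|\varpi|)=O(\mathcal N)$. Only the first two terms in each line of \eqref{eq:gauss} can be unbounded, and \eqref{eq:ode} gives
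\[
(\tilde\mu,\tilde J)=(\mu,J)+\chi\phi'\,\bigl(b\cosh\psi,\ b\sinh\psi\,dt-\varpi\bigr)+O(\epsilon\phi'\mathcal N+\epsilon).
\]
Since $b\cosh\psi-(b^2\sinh^2\psi+|\varpi|^2)^{1/2}\ge(b-|\varpi|)/(2\cosh\psi)$, we get
\[
\tilde D\ge D+\phi'\bigl(c_1\chi(b-|\varpi|)-C\epsilon\mathcal N\bigr)-C\epsilon
\]
with $c_1>0$ and $C$ independent of $\epsilon$. Let $\epsilon_1>0$. On the compact set $\{\mathcal N\ge\epsilon_1\}$ we have $\chi(b-|\varpi|)>0$, so the middle term is nonnegative there for small $\epsilon$. Elsewhere it is at least $-C\epsilon_1$. Choosing first $\epsilon_1$ and then $\epsilon$ small gives $\tilde D>0$.

\emph{The trapped surface.} Let $F$ be a defining function of $S$ with $\nu=\nabla F/|\nabla F|$. Near $\partial S$ write $\partial_tF=|d_xF|\sinh\lambda$ at $t=0$. Then $\tanh\lambda=\langle\nu,\eta\rangle$, so $\lambda>\rho$. Put
\[
\tilde F=F+|d_xF|_{t=0}\int_{-\infty}^t\bigl(\sinh((1-\phi)\lambda)-\sinh\lambda\bigr)\,dt .
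\]
Then $\tilde F-F=O(\epsilon)$, and $\partial_t\tilde F=0$ on $\Sigma$. In the layer, the unit normal of the level sets of $\tilde F$ has $\tilde\nu^t=\tanh((1-\phi)\lambda)+O(\epsilon)$. In $\tilde\theta^+=\dv\tilde\nu+\tr\tilde k-\tilde k(\tilde\nu,\tilde\nu)$, the only unbounded terms are $\partial_t\tilde\nu^t$ and $(1-(\tilde\nu^t)^2)\tilde\ell$. Therefore
\[
\tilde\theta^+=\theta^++\frac{\phi'\,(\rho-\lambda)}{\cosh^2((1-\phi)\lambda)}+O(\epsilon\phi'+\epsilon).
\]
This is negative near $S$ for small $\epsilon$. Take $\tilde S=\{\tilde F=0\}$.
\end{proof}

\begin{theorem}[Doubling theorem]\label{thm:double}
Let $(M,g,k,\alpha,\E)$ be as in Definition \ref{def:af}, with $s>0$. Let $w\in\R^{n-1}$ with $|w|<1$, and let $\eps>0$.
\begin{itemize}
\item[(1)] Suppose that $M$ is complete and satisfies the energy conditions. Then the double of $M$ along $\Sigma$ carries smooth complete data $(\hat g,\hat k)$ with $D>0$. The double of $\E$ is tame, satisfies $D\ge c_0r^{-n-\sigma}$, and has ADM energy $\hat E$ with
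\begin{equation}\label{eq:double}
\Bigl|\hat E-\frac2s\,\frac{E_\alpha+w\cdot P_\alpha}{\sqrt{1-|w|^2}}\Bigr|<\eps .
\end{equation}
\item[(2)] Suppose instead that the energy conditions hold on $M_S$, where $S$ is capillary trapped. Then there are data with the same properties on a one-ended region of the double of $M_S$. This region has a smooth compact boundary $\hat S$ with $\theta^+<0$, and every closed hypersurface in it that separates $\hat S$ from infinity has area at least $2\mathcal A-\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: preparation.} By Lemma \ref{lem:strict} we may assume that the data are strict, and in case (2) that $\theta^+<0$. In case (2), replace $\alpha$ by $\alpha+\zeta_1\sin\alpha$, where $\zeta_1\ge0$ is $C^1$-small, compactly supported, and positive on $\partial S$. Since $|\langle\nu,\eta\rangle|<1$, the angle condition becomes strict. Then move $S$ slightly into $M_S$, keeping both strict inequalities.

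Next replace $\alpha$ by $\alpha+\zeta_2\cos\alpha$, where $\zeta_2\ge0$ vanishes far out in $\E$ and is positive on $\{\sin\alpha=0\}$. Take for $\zeta_2$ a locally finite sum of bump functions with small coefficients. All strict inequalities persist, and now $0<\alpha<\pi$.

Fix $\theta\in(\max\{|c|,|w|\},1)$. By Proposition \ref{prop:end} we may assume that the data equal $\gamma_q$ for large $r$, with $q$ as close to $(E_\alpha,P_\alpha)$ as we wish.

\emph{Step 2: bending the end.} Let $R$ be large. Replace the graph $y_0=-cy_n$ by the graph of
\[
f=-(1-\lambda)\,cy_n+\lambda\,w_ay_a .
\]
Here $\lambda=\lambda(|y|)$ increases from $0$ to $1$ on $[R/s,\Lambda R]$, and $\Lambda$ is so large that we can arrange $|y||d\lambda|\le\frac12(\theta-\max\{|c|,|w|\})$. Then $|f|\le\theta|y|$ and $|df|\le\theta$. Give the graph the data and tilt induced by $\mathbf g_q$ with $R_*=2\Lambda R$. We identify it with the end through $x_a=y_a$, $x_n=sy_n$. Nothing has changed on $\{r\le R\}$.

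By (M1), $D>0$. By (M2) and \eqref{eq:umb}, $D_\Sigma>0$ where $\zeta>0$. For $|y|\ge\Lambda R$ the graph is orthogonal to $\Pi$, so $\rho=0$, $\omega=0$ and $A=\mathrm{II}|_{T\Sigma}$. Hence the points with $\zeta=0$ are neutral. For $|y|\ge2R_*$ both the metric and the graph are symmetric under reflection in $\Pi$. The double is therefore smooth there. It is a tame end satisfying (M1), and its energy is \eqref{eq:boostE}. This gives \eqref{eq:double}.

\emph{Step 3: removing the tilt.} In case (1), apply Lemma \ref{lem:layer} successively to a locally finite family of cutoffs. Choose them to vanish far out in $\E$ and so that their sets $\{\chi=1\}$ cover the non-neutral part of $\Sigma$. In case (2) a single cutoff suffices, and we also obtain $\tilde S$. The resulting data are smooth, have $D>0$, and have $A=\omega=0$ on the relevant part of $\Sigma$. The metric has changed by a factor uniformly close to $1$, so completeness is preserved.

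\emph{Step 4: smoothing.} In normal coordinates, the doubled metric is $C^{1,1}$ and the doubled tensor $k$ is Lipschitz. Almost everywhere, $D$ is bounded below by a positive continuous function. In a chart with cutoff $\chi$ and mollifier $\varphi_\epsilon$, replace $(g,k)$ by $(1-\chi)(g,k)+\chi\,(g,k)*\varphi_\epsilon$. The constraints are affine in $(\partial^2g,\partial k)$, with coefficients continuous in $(g,\partial g,k)$. So the new constraints are
\[
(1-\chi)(\mu,J)+\chi\,(\mu,J)*\varphi_\epsilon+o(1)\quad\text{in }L^\infty .
\]
By concavity of $\mu-|J|$, the lower bound for $D$ persists up to an arbitrarily small loss. A locally finite sequence of such steps, supported away from the far end, proves (1).

In case (2), the double of $\tilde F$ is $C^2$, because $\partial_t\tilde F=0$ on $\Sigma$. The smoothing is small in $C^1\times C^0$. Hence a smooth $C^2$-approximation of the doubled function has a zero set with $\theta^+<0$ inside the double of $M_S$. Take the component of its exterior which contains the end, and let $\hat S$ be its boundary.

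\emph{Step 5: areas.} Given $\eps_1>0$, the construction can be carried out so that on each half
\[
\hat g\ge(1-\eps_1)g\ \text{ off }\{r>R\},\qquad \hat g\ge c_2\delta\ \text{ on }\E,
\]
where $c_2>0$ is independent of $\eps_1$ and $R$. A separating hypersurface bounds a neighbourhood of infinity. Its two halves are competitors in the definition of $\mathcal A$, and its area is at least the sum of their $\hat g$-perimeters.

Let $\Omega$ be such a half, with $\hat g$-perimeter $\hat p\le\mathcal A$. By the isoperimetric inequality in $\HH$, the volume of $\E\setminus\Omega$ is bounded independently of $R$. So $\E\setminus\Omega$ meets some hemisphere of radius $R'\in(R/2,R)$ in area at most $C/R$. Testing $\mathcal A$ with $\Omega\cup\{r>R'\}$ gives
\[
\mathcal A\le(1-\eps_1)^{-(n-1)/2}\,\hat p+C/R .
\]
For small $\eps_1$ and large $R$, each half therefore has perimeter at least $\mathcal A-\eps/2$.
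\end{proof}

\section{Proofs of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proofs}

\subsection{Tilted positive mass theorem with arbitrary ends}

We use the following special case of a theorem of Tsang. See also \cite{BW26b,HKLZ26} for empty boundary and \cite{LLU22} for $n\le7$.

\begin{theorem}[{\cite[Theorem 1.3 and Section 4]{Tsa26}}]\label{thm:pet}
Let $(N^{n\ge3},g,k)$ be a complete orientable initial data set with exactly one end, which is tame. Suppose that $\mu\ge|J|$, and that $\partial N$ is compact, possibly empty, with $\theta^+\le0$ for the normal pointing into $N$. Then $E\ge0$.
\end{theorem}

The double may have other ends on which $\tr k$ has no sign, so one more step is needed.

\begin{proposition}\label{prop:arb}
Let $(N^{n\ge3},g,k)$ be complete and without boundary, with $D>0$. Then every tame end on which $D\ge c_0r^{-n-\sigma}$ has $E\ge0$.
\end{proposition}

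\begin{proof}
Passing to the orientation cover, we may assume that $N$ is orientable. If $n=3$, then $N$ is spin, and the claim is the positive energy theorem for complete spin data with arbitrary ends \cite{BC03,CLZ23}. Let $n\ge4$.

Take $r_1,C_1$ from Lemma \ref{lem:jang}; they depend only on the end. Let $d_g$ be the distance from $\{r\ge r_1\}$. Choose $q_0\in(0,1]$ with $D\ge2q_0$ on $\{0<d_g\le2\}$, and put $\varrho=1+32/q_0$. Cut $N$ along a compact hypersurface outside $\{d_g\le\varrho+3\}$, cap it off by a compact manifold, and extend $(g,k)$ arbitrarily.

\emph{The Jang metric.} On the capped manifold let $f$ solve \eqref{eq:jang}. Put
\[
\bar g=g+df^2,\qquad \Theta=\eps\phi f,\qquad \mathsf h=\nabla^2f/W,
\]
and let $X$ be the vector field $\bar g$-dual to $(\mathsf h-k)(v,\cdot)$. The Schoen--Yau identity \cite{SY81} with right-hand side $\Theta$ (cf.\ \cite{BW26b}) reads
\[
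\tfrac12\scal_{\bar g}=\mu-J(v)+\tfrac12|\mathsf h-k|^2_{\bar g}+V+\tfrac12\Theta^2+\Theta\tr_gk+v(\Theta),\qquad V=|X|_{\bar g}^2-\dv_{\bar g}X .
\]
It is the variation formula for the null expansion \cite[Chapter 7]{Lee19}, applied to vertical translation of the graph in $(N\times\R,\,g+dt^2,\,-k)$. Since $v(f)\ge0$,
\[
\tfrac12\scal_{\bar g}-V\ge D-\eps|f|\bigl(\phi|\tr k|+|d\phi|\bigr).
\]

Let $d\ge d_g$ be the $\bar g$-distance from $\{r\ge r_1\}$. As $f$ is $1$-Lipschitz for $\bar g$, we have $|f|\le C_1+\varrho+3$ on $\{d\le\varrho+3\}$, whatever $\eps$ is. The bracket above is $O(r^{-n-1})$. So we can fix $\eps$ so small that
\begin{equation}\label{eq:spec}
\tfrac12\scal_{\bar g}-V\ge\tfrac12D\quad\text{on }\{d\le\varrho+3\}.
\end{equation}
The decay of $f$ gives $\bar g-g=O_\infty(r^{1-n})$ and $X=O_\infty(r^{-n})$. In particular $E(\bar g)=E(g)$. From now on all operators refer to $\bar g$.

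\emph{A conformal factor.} Choose a smooth $d_*$ with $|d_*-d|\le\frac14$ and $|\nabla d_*|\le2$, and choose regular values $\varrho<\varrho'<\varrho''<\varrho+2$. Let $\Omega'\subset\Omega''$ be the components of $\{d_*\le\varrho'\}$ and $\{d_*\le\varrho''\}$ which contain the end. We solve
\[
-\Delta u+Vu=0\ \text{ in }\Omega'',\qquad u=0\ \text{ on }\partial\Omega'',\qquad u\to1\ \text{ at infinity}.
\]
The operator is Fredholm of index zero on the usual weighted spaces of decay rate $\tau$. Its quadratic form is $\int|\nabla u+uX|^2$. Since $X$ is integrable along rays, a decaying solution of $\nabla u=-uX$ vanishes identically. So the kernel is trivial, and a solution exists, with $u-1=O_\infty(r^{2-n})$. Testing with $\min\{u,0\}$ and using the strong maximum principle gives $u>0$ in the interior. Testing with $u$ gives
\begin{equation}\label{eq:uflux}
\lim_{r\to\infty}\int_{S_r}\partial_ru=\int_{\Omega''}|\nabla u+uX|^2\ge0 .
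\end{equation}

\emph{Shielding.} For a large constant $\Lambda$ put $Y(t)=4/(\varrho'+4/\Lambda-t)$ on $[1,\varrho']$. Then $2Y'=\frac12Y^2$, $Y(\varrho')=\Lambda$ and $Y(1)\le q_0/8$. Extend $Y$ smoothly so that $Y=0$ on $(-\infty,\frac12]$ and $0\le2Y'\le q_0$ on $[\frac12,1]$. Then $h=Y(d_*)$ vanishes on the end and satisfies $|dh|\le\frac12D+\frac12h^2$ on $\Omega'$. On $\Omega'$ define
\[
\tilde g=u^{2/(n-1)}\bar g,\qquad \tilde k=-\frac{h}{n-1}\,u^{1/(n-1)}\bar g .
\]
Write $\psi=\log u$, so that $\Delta\psi=V-|d\psi|^2$. By \eqref{eq:conf0} and \eqref{eq:spec},
\begin{align*}
u^{2/(n-1)}\tilde D&\ge\tfrac12\scal_{\bar g}-V+\tfrac n{2(n-1)}\bigl(h^2+|d\psi|^2\bigr)-\tfrac1{n-1}h|d\psi|-|dh|\\
&\ge\tfrac12D+\tfrac12h^2-|dh|\ge0 .
\end{align*}
On $\partial\Omega'$ we have $u^{1/(n-1)}\tilde\theta^+=\dv_{\partial\Omega'}\nu+\partial_\nu\psi-\Lambda$, which is negative for large $\Lambda$. The end is tame, so Theorem \ref{thm:pet} and \eqref{eq:uflux} give
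\[
0\le E(\tilde g)=E(g)-2\lim_{r\to\infty}\int_{S_r}\partial_ru\le E(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $s>0$. Theorem \ref{thm:double}(1) and Proposition \ref{prop:arb} give $E_\alpha+w\cdot P_\alpha\ge0$ for all $|w|<1$. Hence $E_\alpha\ge|P_\alpha|$.

Suppose that $s=0$, so that $P_\alpha=0$. By Lemma \ref{lem:strict} and Proposition \ref{prop:end}, it suffices to prove $q^0\ge0$ for strict data which equal $\gamma_q$ near infinity. Such data have $k=0$ there. Replace $\alpha$ by $\alpha+\zeta\cos\alpha$, where $\zeta$ is a small multiple of a cutoff function supported in $\E$ and equal to $1$ near infinity. The energy conditions persist, because they are strict on the transition region and do not involve the value of a constant tilt where $k=0$. The new asymptotic tilt lies in $(0,\pi)$, and the energy-momentum is still $(q^0,0)$. So $q^0\ge0$ by the first case.

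If $E_\alpha=|P_\alpha|$ and $D$ or $D_\Sigma$ were positive somewhere, Lemma \ref{lem:lower} would produce data violating the inequality just proved.
\end{proof}

\subsection{Tilted Penrose inequality}

In our normalization, the result announced in \cite{OAI26a} contains the following statement.

\begin{theorem}[\cite{OAI26a}]\label{thm:spi}
Let $(N^{n\ge3},g,k)$ be a complete connected orientable initial data set with exactly one end, which is tame. Suppose that $\mu\ge|J|$, and that $\partial N$ is nonempty and compact with $\theta^+\le0$ for the normal pointing into $N$. Let $\mathcal A_*>0$ be the infimum of the areas of closed hypersurfaces separating $\partial N$ from infinity, where contact with $\partial N$ is allowed and counted. Then $E>|P|$ and
\[
\sqrt{E^2-|P|^2}\ge(n-1)\Sph\bigl(\mathcal A_*/\Sph\bigr)^{\frac{n-2}{n-1}} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
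Apply Theorem \ref{thm:spi} to the data of Theorem \ref{thm:double}(2), for which $\mathcal A_*\ge2\mathcal A-\eps$. Letting $\eps\to0$ gives
\[
E_\alpha+w\cdot P_\alpha\ge s\,\mathfrak m\sqrt{1-|w|^2}\qquad\text{for all }|w|<1 .
\]
The choice $w=-P_\alpha/\sqrt{|P_\alpha|^2+s^2\mathfrak m^2}$ yields \eqref{eq:penrose}.

For sharpness, take Schwarzschild spacetime of mass $m$ in static isotropic coordinates $(y_0,y)$, with the totally geodesic wall $\Pi=\{y_n=0\}$. Start from the half-slice $\{y_0=0,\,y_n\le0\}$, and let $S$ be its half of the bifurcation sphere. At a large scale $R$, bend the slice to an arbitrary hyperplane which is spacelike for $\mathbf m$, as in Step 2 above. With the induced tilt, all of $\mu,J,\mu_\Sigma,J_\Sigma$ vanish. Moreover $\theta^+=0$ on $S$, and $\langle\nu,\eta\rangle=\cos\alpha=0$ on $\partial S$.

Pull back the area form of $S$ by radial projection. The resulting closed form vanishes on $\Sigma$. For large $R$ it has comass at most $1$, so $\mathcal A$ is the area of $S$. Hence $\mathfrak m=(n-1)\Sph m$.

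After a boost preserving $\Pi$, the hyperplane is $\{t=0\}$, and the leading term of the spacetime metric is $\frac{2m}{n-2}\mathbf h[U,r^{2-n}]$. Any $\alpha_\infty\in(0,\pi)$ and any $U$ tangent to $\Pi$ occur in this way. By \eqref{eq:modelflux}, $E_\alpha+w\cdot P_\alpha=-s\,\mathfrak m\langle U,T+w\rangle$ for all $w$. Thus $E_\alpha^2-|P_\alpha|^2=s^2\mathfrak m^2$, and $P_\alpha$ is arbitrary.
\end{proof}

\appendix

\section{Boundary value problems}\label{app}

\begin{lemma}\label{lem:linear}
Let $\mathcal S=(f,j,f_\Sigma,j_\Sigma)$ be smooth and supported in $\HH\cap\{1\le r\le2\}$. Suppose that $\mathcal T(\mathcal S)=0$, and that $j_\Sigma=0$ if $s=0$. Then there is a smooth $\xi=(u\delta,k,0)$ on $\HH$ with $L\xi=\mathcal S$ and
\[
\sum_{i\le2}(1+r)^i|\partial^iu|+\sum_{i\le1}(1+r)^{i+1}|\partial^ik|\le C\bigl(\|(f,j)\|_{C^1}+\|(f_\Sigma,j_\Sigma)\|_{C^2}\bigr)(1+r)^{\frac32-n}.
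\]
\end{lemma}

\begin{proof}
Take $\pi_{il}=X_{i,l}+X_{l,i}-(\dv X)\delta_{il}$, which determines $k$ and gives $J'=\Delta X$. Solve $\Delta X=j$ with the Green's functions of $\HH$, under the boundary conditions
\[
X_n=0,\quad s\,\partial_nX_a=(j_\Sigma)_a\quad\text{if }s>0,\qquad\qquad X=0\quad\text{if }s=0 .
\]
In both cases $J'_\Sigma=j_\Sigma$. The Dirichlet solutions are $O_\infty(r^{1-n})$. So are the Neumann solutions, because their total charge vanishes by $\mathcal T(\mathcal S)=0$. Hence $\pi=O_\infty(r^{-n})$ and $\int_{\partial\HH}\pi_{nn}=\int_\HH j_n$.

It remains to solve
\[
-\tfrac{n-1}2\Delta u=f\ \text{ in }\HH,\qquad \tfrac{n-1}2\,\partial_nu=f_\Sigma+c\,\pi_{nn}\ \text{ on }\partial\HH .
\]
The total charge is $\int(f+cj_n)+\int_{\partial\HH}f_\Sigma=0$. So in Green's representation we may replace the Neumann kernel $G(x,y)$ by $G(x,y)-G(x,0)$, which is $O(|y||x|^{1-n})$ for $|y|\le|x|/2$. The boundary density is $O(|y|^{-n})$, and it follows that $u=O(r^{1-n}\log r)$. Rescaled Schauder estimates \cite[Chapter 6]{GT01} give the derivative bounds. All constants depend linearly on the stated norms.
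\end{proof}

The next lemma follows the scheme of \cite{SY81,Eic13}, with a weight in the regularizing term as in \cite{BW26b}.

\begin{lemma}\label{lem:jang}
Let $(N^{n\ge4},g,k)$ be complete and without boundary, with exactly one end, which is tame. Let $\phi>0$ be smooth and equal to $r^{-n}$ on the end. There are $r_1,C_1$, depending only on the end, such that for every $\eps>0$ the equation
\begin{equation}\label{eq:jang}
\dv v-\tr k+k(v,v)=\eps\phi f,\qquad v=\nabla f/W,\quad W=\sqrt{1+|df|^2},
\end{equation}
has a smooth solution with $f=O_\infty(r^{7/2-n})$ and $|f|\le C_1$ on $\{r\ge r_1\}$.
\end{lemma}

\begin{proof}
We solve \eqref{eq:jang} on the compact region bounded by $\{r=R\}$, with zero boundary values. We use the continuity method, replacing $k$ by $\lambda k$ with $\lambda\in[0,1]$. The linearization is invertible because $\eps\phi>0$. So we only need $C^1$ bounds.

Let $B(r)=\int_r^\infty((t/r_1)^{2n-5}-1)^{-1/2}dt$. Its vector field $v$ satisfies
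\[
\dv v=-\bigl(\tfrac32+O(r^{2-n})\bigr)\,r_1^{n-5/2}r^{3/2-n}.
\]
For large $r_1$ this dominates $|k|=O(r^{1-n})$ on $\{r>r_1\}$. Hence $\pm(B-B(R))$ are strict super- and subsolutions there. Since $B'(r_1)=-\infty$, a positive maximum of $\pm f-B+B(R)$ cannot occur at $r=r_1$. Thus
\[
|f|\le B-B(R)\le C_1:=B(r_1)\quad\text{on }\{r_1\le r\le R\}.
\]
This also bounds $|df|$ on $\{r=R\}$. At an interior extremum of $f$ we have $\eps\phi|f|\le|\tr k|$. So $|f|$ is bounded independently of $R$.

At an interior maximum of $|df|$, differentiate \eqref{eq:jang} along $\nabla f$ and commute derivatives. This gives
\[
\eps\phi\,|df|\le C\bigl(|\mathrm{Ric}|+|\nabla k|\bigr)+\eps|f||d\phi| .
\]
The right-hand side is $O(r^{-n})=O(\phi)$. So $|df|$ is also bounded independently of $R$.

The equation is therefore uniformly elliptic. H\"older gradient estimates and Schauder estimates \cite[Chapters 6 and 13]{GT01} give existence and allow us to let $R\to\infty$. Applied on rescaled annuli, they improve $|f|\le B=O(r^{7/2-n})$ to $f=O_\infty(r^{7/2-n})$.
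\end{proof}

\end{document}
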